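\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\F}{\mathbb F}
\newcommand{\El}{\mathcal L}\newcommand{\Non}{\mathcal N}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}
\newcommand{\iu}{\mathrm i}\newcommand{\eu}{\mathrm e}\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}\newcommand{\per}{\mathrm{per}}
\newcommand{\ul}{\mathrm{ul}}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}\newcommand{\jl}{\langle\lambda\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\supp}{supp}
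\DeclareMathOperator{\sech}{sech}

\title{Chains of fronts and pulses in spatially periodic systems:\\ spectral analysis on the whole complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bengel and de Rijk showed that multifronts and periodic pulses in spatially periodic semilinear systems of order $k$ inherit the discrete spectrum of their constituents on compact subsets of $\C$. We extend this comparison to the whole complex plane and to arbitrary finite or infinite chains with interfaces at least $n$ periods apart. For pulses, the reciprocal resolvent norm of the chain agrees with that of its constituents up to $O(n^{-1/2})$, uniformly in $\lambda\in\C$ and with no further assumption on the system. For fronts the error is $O((1+|\lambda|)^{1-1/k}/n)$. Both bounds are optimal. It follows that, in every well-posed system, chains of exponentially stable pulses are nonlinearly stable, uniformly in the chain. If the differential part is well posed and has constant coefficients, the a-priori bound assumed in the earlier stability results can be deleted, for multifronts as well as periodic pulses. In general it cannot: two exponentially stable fronts may form a $2$-front that is unstable at every large separation.
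\end{abstract}

\section{Introduction}

Fix $k,m\in\N$, $T>0$ and $\F\in\{\R,\C\}$. We study stationary patterns of the system
\begin{equation}\label{sys}
\partial_tu=Au+\Non(u,x),\qquad A=\alpha_k(x)\partial_x^k+\dots+\alpha_1(x)\partial_x,\qquad u(x,t)\in\F^m,\ x\in\R.
\end{equation}
The matrices $\alpha_i$ and the maps $\Non,\partial_u\Non,\partial_u^2\Non$ are continuous and $T$-periodic in $x$, and $\alpha_k$ is everywhere invertible. This class contains parabolic, hyperbolic, dispersive and ill-posed equations. We write $\El(u)$ for the linearization about $u$ on $L^2(\R)$.

Bengel and de Rijk~\cite{BdR} proved that $M$ stationary fronts with matching periodic end states and invertible linearizations can be joined at distance $nT$ for large $n$, and that a pulse with invertible linearization can be extended $nT$-periodically. Their main spectral theorem~\cite[Theorem~1.3]{BdR} concerns a compact set $\cK\subset\C$ in which the constituents have only discrete spectrum. In $\cK$ the spectrum of the composite pattern converges to that of the constituents, with multiplicities.

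The threshold for $n$ in that theorem depends on $\cK$ and $M$, so spectrum escaping to infinity as $n\to\infty$ is not controlled. The stability results~\cite[Corollaries~6.1 and~7.1]{BdR} therefore \emph{assume} that all spectrum of the composite pattern in the closed right half-plane stays in an $n$-independent compact set. This is easy to check for parabolic systems. For damped dispersive or hyperbolic systems it is a substantial part of the problem. Our aim is to determine what remains true for unrestricted $\lambda$ and $M$.

\subsection{Earlier work}

For translation-invariant systems, the perturbation of isolated eigenvalues under concatenation and periodic extension is treated in~\cite{AGJ,Gar,San}, and the accumulation of spectrum in bounded regions in~\cite{SS1,SS2,YZ}. Spectra need not converge to those of the constituents inside the essential spectrum; see~\cite{SS2} and, for periodic coefficients,~\cite[Theorem~6.2]{BdR}. A comparison on all of $\C$ must thus use a more robust quantity, and we use the resolvent norm.

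Borisov and Golovina~\cite{BG} describe the resolvent of a periodic operator with distant perturbations at fixed $\lambda$. Resolvent norms of band operators are localized by cut-off functions in~\cite{CCL,GGGLU}; see~\cite{BLW} for a class of unbounded operators. For $k\geq2$ the error caused by cut-offs grows with $|\lambda|$. High-frequency resolvent bounds have been derived for particular models, such as the nonlinear Schr\"odinger and Lugiato--Lefever equations~\cite{GJLS,BPR}. The theory of~\cite{BdR} is applied to frequency combs in~\cite{BdR2}.

\subsection{Main results}

Fix a finite set $\cZ$ of stationary fronts with invertible linearizations. An \emph{$n$-chain} is a finite or infinite sequence of fronts $Z_j\in\cZ$ with matching end states, placed at points of $T\Z$ at least $nT$ apart. For large $n$ each chain is shadowed by a unique stationary solution $u$ (Theorem~\ref{t:ex}). This is a form of the shadowing lemma~\cite{Pal,Ang,ZM}, and we claim no novelty for it. Set
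\[
r_u(\lambda)=\|(\El(u)-\lambda)^{-1}\|^{-1},\qquad r_*(\lambda)=\min_jr_{Z_j}(\lambda),
\]
with the value $0$ on the spectrum. The sets $\{r_u<\eps\}$ are the pseudospectra of $\El(u)$.

\begin{Theorem}[Informal spectral result]\label{t:I}
For all $n$-chains with $n$ large, and with constants independent of the chain, the following holds.
\begin{enumerate}
\item If the $Z_j$ are pulses on a common background, then $\sup_{\lambda\in\C}|r_u(\lambda)-r_*(\lambda)|\leq Cn^{-1/2}$.
\item For arbitrary fronts, $|r_u(\lambda)-r_*(\lambda)|\leq C(1+|\lambda|)^{1-1/k}/n$ for all $\lambda\in\C$.
\item The algebraic multiplicities of isolated eigenvalues of the $\El(Z_j)$ add up.
\end{enumerate}
The rate in 1.\ is optimal, and the bound in 2.\ is attained up to a constant for every $k\geq2$.
\end{Theorem}

The precise statements are Theorems~\ref{t:fronts}, \ref{t:pulses} and~\ref{t:sharp}. For fixed $M$ and $\lambda$ in a compact set, assertions 2 and 3 give back~\cite[Theorem~1.3]{BdR}. For self-adjoint problems $r_u(\lambda)=\dist(\lambda,\sigma(\El(u)))$, so assertion 1 bounds the Hausdorff distance between the entire spectra.

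Assertion 1 is the central result. Its proof uses that the Bloch symbol of a periodic resolvent is rational in the Floquet multiplier, with a degree that does not depend on $\lambda$. Spijker's lemma~\cite{Spi} turns this into off-diagonal decay of order $1/|x-y|$, as in the proof of the Kreiss matrix theorem in~\cite{LT}. This decay is not summable over an infinite chain, but the Hilbert inequality of Montgomery and Vaughan~\cite{MV} supplies the missing cancellation.

\begin{Theorem}[Informal stability result]\label{t:II}
Let $A$ generate a $C_0$-semigroup.
\begin{enumerate}
\item All well-separated chains of linearly exponentially stable pulses are nonlinearly exponentially stable, with a rate and a basin of attraction independent of the chain.
\item The same holds for fronts if $k=1$, if the semigroup is analytic, or if $A$ has constant coefficients and the number of fronts is bounded.
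\item If $A$ has constant coefficients, strong spectral stability of the constituents suffices.
\end{enumerate}
\end{Theorem}

See Theorem~\ref{t:stab}. Thus the a-priori bound in~\cite[Corollaries~6.1 and~7.1]{BdR} is superfluous whenever $A$ is a generator with constant coefficients, whatever the periodic nonlinearity. This covers Lugiato--Lefever equations with periodic forcing or potential and dispersion of any order.

One would like to delete that bound for all systems~\eqref{sys}. Theorem~\ref{t:sharp} shows that both corollaries then become false. It also shows that, for fronts, neither the constancy of $A$ nor the bound on their number can be dropped from the last case of assertion 2.

Two questions are not addressed. We do not locate the spectrum inside the pseudospectrum, which is the subject of~\cite[Remarks~6.7 and~7.3]{BdR}. We also do not know whether strong spectral stability alone is inherited by pulse chains when $A$ is a general generator with variable coefficients.

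\paragraph{Outline of paper.} After fixing notation in \S\ref{s:not}, we construct chain solutions in \S\ref{s:ex}. Their spectral analysis occupies \S\ref{s:fronts} for fronts and \S\ref{s:pulses} for pulses. Stability is proved in \S\ref{s:stab}, and \S\ref{s:sharp} contains the examples. Appendix~\ref{app} states the classical results we use, along with two short lemmas.

\section{Notation and set-up}\label{s:not}

Operators act on complex $L^2$-spaces, whose norm is written $\|\cdot\|$. A \emph{potential} is a bounded measurable matrix function. We put $\jl=1+|\lambda|$, $V_u=\partial_u\Non(u,\cdot)$ and $\El(u)=A+V_u$, with domain $H^k(\R)$. The \emph{cells} are $Q_p=[pT,(p+1)T)$, and $\|y\|_{H^l_\ul}=\sup_p\|y\|_{H^l(Q_p)}$. Constants $C,c,\mu>0$ may change from line to line. Unless stated otherwise they do not depend on the chain, on $n$ or on $\lambda$.

On $\R$, on cells, and on circles with length in $T\N$ we have the standard estimates
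\begin{equation}\label{ell}
\|y\|_{H^k}\leq C(\|Ay\|+\|y\|),\qquad \|y\|_{H^{k-1}}\leq C\|y\|_{H^k}^{1-1/k}\|y\|^{1/k}.
\end{equation}
For smooth scalar $\phi$ the Leibniz rule gives the pointwise bound
\begin{equation}\label{comm}
|[A,\phi]y|\leq C\max_{1\leq l\leq k}|\phi^{(l)}|\sum_{i<k}|\partial_x^iy|.
\end{equation}
We call $u$ \emph{strongly spectrally stable} if $\sup\Re\sigma(\El(u))<0$, and \emph{exponentially stable} if $\El(u)$ generates an exponentially decaying $C_0$-semigroup.

\subsection{The reciprocal resolvent norm}

For a closed, densely defined operator $B$ let $r(B)=\|B^{-1}\|^{-1}$, with $r(B)=0$ if $B$ is not invertible. The operator $\hat B=\left(\begin{smallmatrix}0&B^*\\B&0\end{smallmatrix}\right)$ is self-adjoint, its spectrum is symmetric about $0$, and
\begin{equation}\label{herm}
r(B)=\dist(0,\sigma(\hat B))=\inf_{\|y\|=1}\|\hat By\|.
\end{equation}
Hence $r(B)\in\sigma(\hat B)$, and $|r(B+W)-r(B)|\leq\|W\|$ for bounded $W$. Suppose that $B$ commutes with translation by $T$ and that the potential $W$ tends to $0$ at $+\infty$ or at $-\infty$. Translating $y$ towards that end in~\eqref{herm} shows
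\begin{equation}\label{end}
r(B+W)\leq r(B).
\end{equation}

\subsection{Periodic differential operators}

Let $B=A+V-\lambda$, where $V$ has period $\Lambda\in T\N$. The transform $f\mapsto\sum_p\zeta^{-p}f(\cdot+p\Lambda)$ decomposes $B$ into fibres $B_\zeta$, $|\zeta|=1$, acting in $L^2(0,\Lambda)$ on functions with $y(\cdot+\Lambda)=\zeta y$. By Floquet theory, $B$ is invertible if and only if all $B_\zeta$ are, that is, if and only if the monodromy matrix has no eigenvalue of modulus one. In that case $B_\zeta^{-1}$ is norm continuous in $\zeta$ and
\begin{equation}\label{bloch}
\|B^{-l}\|=\max_{|\zeta|=1}\|B_\zeta^{-l}\|,\qquad l\in\N.
\end{equation}
The fibre $\zeta=1$ of $\El(u)$ is denoted by $\El_\per(u)$.

\section{Existence of chain solutions}\label{s:ex}

We work throughout under the following assumption, which is that of~\cite{BdR}.
\begin{itemize}
\item[\bf(H1)] $\cZ$ is a finite set of stationary solutions of~\eqref{sys}. Each $Z\in\cZ$ has end states $v_\pm(Z)\in H^k_\per(0,T)$ with $Z-v_\pm(Z)\in H^k(\R_\pm)$, and $\El(Z)$ is invertible.
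\end{itemize}
An \emph{$n$-chain} is a family $(Z_j,p_j)\in\cZ\times\Z$, indexed by a nonempty interval of $\Z$, with $p_{j+1}-p_j\geq n$ and $v_+(Z_j)=v_-(Z_{j+1})$. Put
\[
x_j=p_jT,\quad \tilde Z_j=Z_j(\cdot-x_j),\quad c_j=\tfrac12(x_j+x_{j+1}),\quad \Omega_j=(c_{j-1}-\tfrac14nT,\,c_j+\tfrac14nT).
\]
Here $c_{j-1}=-\infty$ if $j$ is the first index and $c_j=\infty$ if $j$ is the last. The chain is \emph{$\Lambda$-periodic with $M$ fronts per period} if $Z_{j+M}=Z_j$ and $x_{j+M}=x_j+\Lambda$ for all $j\in\Z$.

\begin{Theorem}\label{t:ex}
Assume {\rm(H1)}. There are $C,\mu,\delta_0>0$ and $N\in\N$ such that, for every $n$-chain with $n\geq N$, exactly one stationary solution $u$ satisfies $|u-\tilde Z_j|\leq\delta_0$ on $(c_{j-1},c_j)$ for all $j$. Moreover,
\begin{equation}\label{close}
\|u\|_{H^k_\ul}\leq C,\qquad \|u-\tilde Z_j\|_{L^\infty(\Omega_j)}\leq C\eu^{-\mu n}.
\end{equation}
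If the chain is $\Lambda$-periodic, so is $u$.
\end{Theorem}

By uniqueness, the solutions constructed in~\cite{BdR} are among these for large $n$. We first prove two linear lemmas. The first is the usual localization argument, cf.~\cite{CCL}, with the dependence on $\lambda$ recorded.

\begin{Lemma}\label{l:loc}
Let $K>0$. Let $(\phi_i)$ be a locally finite family of smooth real functions with $\sum\phi_i^2=1$ and $|\phi_i^{(l)}|\leq K/n$ for $1\leq l\leq k$, such that no point lies in more than three supports. Let $V,V_i$ be potentials bounded by $K$ with $|V-V_i|\leq K/n$ on $\supp\phi_i$. Put $s=\inf_ir(A+V_i-\lambda)$. Then
\[
r(A+V-\lambda)\geq s-\eps,\qquad \eps=C(A,K)\,\jl^{1-1/k}/n.
\]
If $s>\eps$, then $(A+V-\lambda)^{-1}=S(1+\cE)^{-1}$ with $S=\sum_i\phi_i(A+V_i-\lambda)^{-1}\phi_i$ and $\|\cE\|\leq\eps/s$.
\end{Lemma}

\begin{proof}
We may assume $s>\eps$. Testing with a fixed function gives $s\leq C\jl$. By~\eqref{ell}, the operator $R_i=(A+V_i-\lambda)^{-1}$ then obeys $\|R_if\|_{H^k}\leq C\jl\|f\|/s$ and $\|R_if\|_{H^{k-1}}\leq C\jl^{1-1/k}\|f\|/s$. Since $\sum\|\phi_if\|^2=\|f\|^2$, the operator $S$ maps into $H^k$ and $\|S\|\leq1/s$. Furthermore,
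\[
(A+V-\lambda)S=1+\cE,\qquad \cE=\sum_i\big([A,\phi_i]+\phi_i(V-V_i)\big)R_i\phi_i .
\]
Estimate~\eqref{comm} and the bounded overlap give $\|\cE\|\leq\eps/s$. So $S(1+\cE)^{-1}$ is a right inverse of norm at most $1/(s-\eps)$.

If $(A+V-\lambda)y=0$, then $\|y\|_{H^{k-1}}\leq C\jl^{1-1/k}\|y\|$ and $(A+V_i-\lambda)\phi_iy=[A,\phi_i]y+(V_i-V)\phi_iy$. Summing squared norms gives $s\|y\|\leq\eps\|y\|$, whence $y=0$.
\end{proof}

\begin{Lemma}\label{l:ul}
Let $B=A+V$ with $\|V\|_{L^\infty},\|B^{-1}\|\leq K$. Then $B\colon H^k_\ul\to L^2_\ul$ is bijective, and there are $C,\mu>0$, depending only on $A$ and $K$, with
\[
\|y\|_{H^k(Q_p)}\leq C\|\eu^{-\mu|\cdot-pT|}By\|,\qquad y\in H^k_\ul,\ p\in\Z.
\]
\end{Lemma}

\begin{proof}
For $\mu\leq1$ the weight $\omega=\sech(\mu(\cdot-pT))$ satisfies $|\omega^{(l)}|\leq C\mu\omega$ for $1\leq l\leq k$. Hence $\|\omega y\|_{H^k}\leq C\|B\omega y\|\leq C\|\omega By\|+C\mu\|\omega y\|_{H^k}$, and the last term is absorbed for small $\mu$. This proves the estimate and injectivity. For $f\in L^2_\ul$ the estimate shows that $B^{-1}(\one_{[-R,R]}f)$ is bounded in $H^k_\ul$ and converges locally in $H^k$ as $R\to\infty$. This proves surjectivity.
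\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Let $Z\in\cZ$ and $v=v_+(Z)$. The periodic function $Av+\Non(v,\cdot)$ lies in $L^2(\R_+)$, so it vanishes. By~\eqref{end}, $\El(v)$ is invertible. Let $\chi$ be a smooth cut-off, supported far to the right and equal to $1$ near $\infty$. The mean value theorem gives $(A+V)\chi(Z-v)=[A,\chi](Z-v)$ with a potential $V$ uniformly close to $V_v$. The right-hand side has compact support. Lemma~\ref{l:ul} and the same argument at $-\infty$ yield
\begin{equation}\label{tail}
\|Z-v_\pm(Z)\|_{H^k(Q_p)}\leq C\eu^{-\mu|p|},\qquad \pm p\geq0.
\end{equation}

Choose smooth $\phi_j\geq0$ supported in $\Omega_j$ with $\sum\phi_j^2=1$ and $|\phi_j^{(l)}|\leq C/n$ for $1\leq l\leq k$, using the same transition profile at every $c_j$. Let $w=\sum\phi_j^2\tilde Z_j$. By~\eqref{tail}, both $\|w-\tilde Z_j\|_{L^\infty(\Omega_j)}$ and the $L^2_\ul$-norm of $f=Aw+\Non(w,\cdot)$ are at most $C\eu^{-\mu n}$. Lemma~\ref{l:loc} gives $r_w(0)\geq c$ for large $n$. So $\El(w)^{-1}\colon L^2_\ul\to H^k_\ul$ is uniformly bounded by Lemma~\ref{l:ul}. By Taylor's theorem, the map
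\[
a\mapsto-\El(w)^{-1}\big(f+\Non(w+a,\cdot)-\Non(w,\cdot)-V_wa\big)
\]
is a contraction of a ball of radius $C\eu^{-\mu n}$ in $H^k_\ul$. Its fixed point gives a solution $u=w+a$ with~\eqref{close}.

The difference $y$ of two solutions as in the statement is bounded and solves $(A+V)y=0$ with $|V-V_w|\leq C(\delta_0+\eu^{-\mu n})$. It lies in $H^k_\ul$ by~\eqref{ell}, and vanishes by Lemma~\ref{l:ul} if $\delta_0$ is small and $n$ is large. Periodicity follows from uniqueness.
\end{proof}

\section{Spectral analysis of chains of fronts}\label{s:fronts}

From now on $u$ denotes the solution that Theorem~\ref{t:ex} assigns to a chain.

\begin{Theorem}\label{t:fronts}
Assume {\rm(H1)}.
\begin{enumerate}
\item There are $C,N$ such that for every $n$-chain with $n\geq N$,
\begin{equation}\label{est1}
|r_u(\lambda)-r_*(\lambda)|\leq C\jl^{1-1/k}/n,\qquad\lambda\in\C.
\end{equation}
\item Let $D$ be a disk. Suppose that, for each $Z\in\cZ$, the circle $\partial D$ lies in the resolvent set of $\El(Z)$ and the Riesz projection for $D$ has finite rank $m_D(Z)$. Then there is $N_D$ such that, for every $n$-chain with $n\geq N_D$, the Riesz projection of $\El(u)$ for $D$ exists and has rank $\sum_jm_D(Z_j)\in\N_0\cup\{\infty\}$. For periodic chains the same holds for $\El_\per(u)$, with the sum taken over one period.
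\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma~\ref{l:loc} with the cut-offs $\phi_j$, $V=V_u$ and $V_j=V_{\tilde Z_j}$ gives the lower bound for $r_u$ in~\eqref{est1}.

For the upper bound we exchange roles. Fix $j$ and translate so that $x_j=0$. Let $n\geq8$ and $h=nT/16$. Take translates $\psi_i$, $i\in\Z$, of one rescaled cut-off, with $\sum\psi_i^2=1$ and $\supp\psi_i\subset[(i-1)h,(i+1)h]$. For $|i|\leq7$ put $t_i=0$. For $\pm i\geq8$ choose $t_i\in T\Z$ with $\supp\psi_i-t_i\subset\pm[4h,8h]$. Since $[-8h,8h]\subset\Omega_j$, estimates~\eqref{close} and~\eqref{tail} give $|V_{Z_j}-V_u(\cdot-t_i)|\leq C\eu^{-\mu n}$ on $\supp\psi_i$. Each $A+V_u(\cdot-t_i)$ is unitarily equivalent to $\El(u)$. So Lemma~\ref{l:loc} yields $r_{Z_j}\geq r_u-C\jl^{1-1/k}/n$.

For the second assertion, let $J\colon f\mapsto(\phi_jf)_j$, an isometry into $\bigoplus_jL^2(\R)$. Let $P_*=\bigoplus_jP_j$, where $P_j$ is the Riesz projection of $\El(\tilde Z_j)$. We integrate the resolvent formula of Lemma~\ref{l:loc} over $\partial D$. The Riesz projection $P$ of $\El(u)$ exists and equals $J^*P_*J+O(1/n)$.

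The ranges of $P_j$ and $P_j^*$ are translates by $x_j$ of finitely many finite-dimensional spaces. Restricting their elements to $|x-x_j|<nT/4$ thus causes a relative error $o(1)$ as $n\to\infty$, uniformly in the chain. A family of functions restricted in this way lies in the range of $J$. Hence $(1-JJ^*)P_*$ and $P_*(1-JJ^*)$ are $o(1)$, and $JPJ^*=P_*+o(1)$. Projections at distance less than one have equal rank.

For a periodic chain, take $Jf=(\phi_jf)_{j=1}^M$ on $L^2_\per(0,\Lambda)$. The operator $\sum_{j\in\Z}\phi_j(\El(\tilde Z_j)-\lambda)^{-1}\phi_j$ acts on periodic functions as $J^*\bigoplus_{j=1}^M(\El(\tilde Z_j)-\lambda)^{-1}J$. The proof of Lemma~\ref{l:loc} and the argument above apply with norms taken over one period.
\end{proof}

\section{Spectral analysis of chains of pulses}\label{s:pulses}

We now add an assumption that holds automatically for pulses on a common background.
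\begin{itemize}
\item[\bf(H2)] The potential $V_v$ is the same function $V_\circ$ for all end states $v$ of elements of $\cZ$.
\end{itemize}

\begin{Theorem}\label{t:pulses}
Assume {\rm(H1)} and {\rm(H2)}. There are $C,N$ such that for every $n$-chain with $n\geq N$,
\begin{equation}\label{est2}
\sup_{\lambda\in\C}|r_u(\lambda)-r_*(\lambda)|\leq Cn^{-1/2}.
\end{equation}
\end{Theorem}

By~\eqref{herm}, this is a statement about the edges of a spectral gap of self-adjoint operators. We study them with a Birman--Schwinger operator having one diagonal block per pulse, as in Klaus' treatment of sparse potentials~\cite{Kla}. The task is to bound the off-diagonal part independently of $\lambda$.

Let $B=A+V_\circ-\lambda$, let $0\leq E<r(B)$, and put $G=(\hat B-E)^{-1}$. With respect to the cells, $G$ is an operator matrix $(G_{p-q})$, where
\[
G_p=\frac1{2\pi}\int_0^{2\pi}\eu^{\iu p\theta}G(\eu^{\iu\theta})\,\de\theta
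\]
and $G(\zeta)$ is the Bloch fibre of $G$. In the next two lemmas $C_d$ depends only on $d=km$.

\begin{Lemma}\label{l:bv}
We have $\int_0^{2\pi}\|\partial_\theta G(\eu^{\iu\theta})\|\,\de\theta\leq C_d\|G\|$.
\end{Lemma}

\begin{proof}
Write $By=f$ as a first-order system for $U=(y,\dots,\partial_x^{k-1}y)$, with monodromy matrix $\Phi\in\C^{d\times d}$. Variation of constants on $(0,T)$ gives $y=R_0f+XU(0)$ and $U(T)=\Phi U(0)+Yf$ with bounded operators $R_0,X,Y$. The condition $U(T)=\zeta U(0)$ yields
\[
B_\zeta^{-1}=R_0+X(\zeta-\Phi)^{-1}Y .
\]
On $|\zeta|=1$ the adjoint is $R_0^*+Y^*\zeta(1-\zeta\Phi^*)^{-1}X^*$. So the fibres of $\hat B^{-1}$ have the form
\[
S(\zeta)=S(1)+\mathcal X\Psi(\zeta)\mathcal Y.
\]
Here $\mathcal X$ and $\mathcal Y$ do not depend on $\zeta$, and $\Psi$ is a $2d\times2d$ matrix of rational functions of degree at most $d$.

Since $E\|S(\zeta)\|<1$, we have $G(\zeta)=(1-ES(\zeta))^{-1}S(\zeta)$. This is continuous in $\zeta$, so $\|G(\zeta)\|\leq\|G\|$ everywhere. With $\mathcal Q=(1-ES(1))^{-1}$,
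\begin{align*}
G(\zeta)-G(1)&=(1-ES(\zeta))^{-1}\mathcal X\Psi(\zeta)\mathcal Y\mathcal Q\\
&=\mathcal Q\mathcal X\,\big(1-E\Psi(\zeta)\mathcal Y\mathcal Q\mathcal X\big)^{-1}\Psi(\zeta)\,\mathcal Y\mathcal Q .
\end{align*}
The $2d\times2d$ matrix in parentheses is invertible because $1-E\mathcal X\Psi\mathcal Y\mathcal Q=(1-ES)\mathcal Q$ is.

Choose orthonormal bases of the ranges of $\mathcal Q\mathcal X$ and $(\mathcal Y\mathcal Q)^*$. In these bases $G(\zeta)-G(1)$ is a matrix of size at most $2d\times2d$. By Cramer's rule its entries are rational in $\zeta$, with degree bounded in terms of $d$. On the unit circle they are bounded by $2\|G\|$. Apply Spijker's lemma (A1) to each entry.
\end{proof}

\begin{Lemma}\label{l:hilb}
Let $(p_j)$ be integers with $p_{j+1}-p_j\geq n$, and let $l\in\Z$. The operator matrix with entries $G_{p_i-p_j+l}$ for $i\neq j$ and zero diagonal has norm at most $C_d(1+|l|)\|G\|/n$.
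\end{Lemma}

\begin{proof}
Put $F_l(\theta)=\partial_\theta(\eu^{\iu l\theta}G(\eu^{\iu\theta}))$. Integration by parts gives
\[
G_{p_i-p_j+l}=\frac\iu{2\pi}\int_0^{2\pi}\frac{\eu^{\iu p_i\theta}\,\eu^{-\iu p_j\theta}}{p_i-p_j}\,F_l(\theta)\,\de\theta .
\]
For fixed $\theta$ the integrand is the tensor product of $F_l(\theta)$ with a scalar matrix, whose norm is at most $\pi/n$ by (A2). Now use Lemma~\ref{l:bv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pulses}]
\emph{Reduction to disjoint perturbations.} By~\eqref{tail} we can fix $\mu_0>0$ with $|V_{\tilde Z_j}-V_\circ|\leq C\eu^{-2\mu_0|q|}$ on $Q_{p_j+q}$. Define
\[
g_j=\sum_{|q|\leq n/4}\eu^{-\mu_0|q|}\one_{Q_{p_j+q}},\qquad W_j=(V_{\tilde Z_j}-V_\circ)\one_{\{g_j>0\}},\qquad W=\sum_jW_j .
\]
The sets $\{g_j>0\}$ are disjoint. Put $s=r(B)$, $\rho=r(B+W)$ and $\rho_j=r(B+W_j)$. By~\eqref{close} and~\eqref{tail}, the numbers $\rho$ and $\rho_j$ differ from $r_u(\lambda)$ and $r_{Z_j}(\lambda)$ by at most $C\eu^{-\mu n}$. It therefore suffices to show
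\begin{equation}\label{goal}
|\rho-\inf_j\rho_j|\leq2\delta,\qquad\delta=C_1n^{-1/2},
\end{equation}
for a large constant $C_1$.

For a unit vector $y$ in the domain of $\hat B$ we have
\[
\sum_{p=1}^n\|\hat Wy(\cdot-pT)\|^2\leq\sup_x\sum_{p=1}^n|W(x+pT)|^2\leq C,
\]
since $n$ consecutive cells meet at most two of the sets $\{g_j>0\}$. One term of the sum is thus at most $C/n$. By~\eqref{herm} and~\eqref{end}, for $C_1$ large,
\begin{equation}\label{apriori}
\rho\leq s+\delta,\qquad\rho_j\leq s.
\end{equation}

\emph{The Birman--Schwinger operator.} Let $H=\hat B+\hat W$ and $H_j=\hat B+\hat W_j$. Write $\hat W_j=g_jF_jg_j$ with potentials $F_j$ that are uniformly bounded and vanish where $g_j$ does. Put $g=\sum g_j$ and $F=\sum F_j$, so that $\hat W=gFg$.

Let $0\leq E\leq s-\delta$. Then $\|G\|\leq1/\delta$. As $(H-E)G=1+gFgG$, the operator $H-E$ is invertible exactly when $1+FgGg$ is. In that case the resolvent identity gives
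\begin{equation}\label{bs}
(1+FgGg)^{-1}=1-Fg(H-E)^{-1}g .
\end{equation}
The same holds for $H_j$ and $D_j=1+F_jg_jGg_j$. Decompose
\[
1+FgGg=D+FO,\qquad D=1+\sum_jF_jg_jGg_j,\qquad O=\sum_{i\neq j}g_iGg_j .
\]
The operator $D$ is block diagonal. It is invertible exactly when the $D_j$ have uniformly bounded inverses, and then $\|D^{-1}\|\leq\sup_j\|D_j^{-1}\|$. We expand the $g_j$ into cells and apply Lemma~\ref{l:hilb}:
\[
\|FO\|\leq C\sum_{q,q'\in\Z}\eu^{-\mu_0(|q|+|q'|)}\,\frac{1+|q-q'|}{n\delta}\leq\frac C{n\delta}.
\]
Take $C_1$ so large that $(1+C/\delta)\,C/(n\delta)<1$ for all $n$. Then~\eqref{bs} and a Neumann series give two implications.
\begin{itemize}
\item[(i)] If $\dist(E,\sigma(H_j))\geq\delta$ for all $j$, then $\|D^{-1}\|\leq1+C/\delta$. So $D+FO$ is invertible, and $E\notin\sigma(H)$.
\item[(ii)] If $\dist(E,\sigma(H))\geq\delta$, then $\|(D+FO)^{-1}\|\leq1+C/\delta$. So $D$ is invertible, and $E\notin\sigma(H_j)$ for all $j$.
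\end{itemize}

\emph{Conclusion.} Suppose $\rho\leq\inf_j\rho_j-\delta$. Then $E=\rho$ is admissible by~\eqref{apriori}, and (i) contradicts $\rho\in\sigma(H)$. Suppose next that $\rho_j\leq\rho-2\delta$ for some $j$. Then $E=\rho_j$ is admissible by~\eqref{apriori}, and (ii) contradicts $\rho_j\in\sigma(H_j)$. This proves~\eqref{goal}.
\end{proof}

\section{Stability without a-priori bounds}\label{s:stab}

In this section we assume well-posedness.
\begin{itemize}
\item[\bf(H3)] $A$ generates a $C_0$-semigroup on $L^2(\R)$.
\end{itemize}
Then there are $C_0,\omega_0>0$ with
\begin{equation}\label{hy}
\|(A-\lambda)^{-1}\|\leq C_0/(\Re\lambda-\omega_0),\qquad\Re\lambda>\omega_0,
\end{equation}
and similar bounds hold for $A+V$, uniformly for bounded sets of potentials.

\begin{Theorem}\label{t:stab}
Assume {\rm(H1)} and {\rm(H3)}. Let every $Z\in\cZ$ be exponentially stable; if $A$ has constant coefficients, strong spectral stability suffices. Consider one of the following classes:
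\begin{itemize}
\item[\rm(a)] all chains, if {\rm(H2)} holds;
\item[\rm(b)] all chains, if $k=1$ or the semigroup is analytic;
\item[\rm(c)] all chains of at most $M$ fronts, with $M$ fixed, if $A$ has constant coefficients.
\end{itemize}
Then there are $C,\eta,\delta>0$ and $N$ such that every $n$-chain of the class with $n\geq N$ satisfies $\|\eu^{t\El(u)}\|\leq C\eu^{-\eta t}$. Moreover, if $\|y_0\|_{H^k}\leq\delta$, then~\eqref{sys} has a global mild solution $u+y(t)$ with $y(0)=y_0$ and
\[
\|y(t)\|_{H^k}\leq C\eu^{-\eta t}\|y_0\|_{H^k},\qquad t\geq0.
\]
For $\Lambda$-periodic chains both estimates also hold for $\Lambda$-periodic perturbations, with constants independent of $\Lambda$.
\end{Theorem}

Cases (a) and (b) rest on \S\ref{s:fronts} and \S\ref{s:pulses}. For constant coefficients we need one more fact: at high frequency, waves travelling in opposite directions decouple.

\subsection{Constant coefficients at high frequency}

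In this subsection $A$ has constant coefficients and symbol $a(\xi)=\sum\alpha_l(\iu\xi)^l$. The bound~\eqref{hy} then holds for each matrix $a(\xi)$, $\xi\in\R$.

\begin{Lemma}\label{l:hf}
Let $M\in\N$ and $K>0$. There is $\eps=\eps(M,K)>0$ with the following property. Let $\omega<\omega'$ and $-\infty=c_0<\dots<c_M=\infty$. Let $V,V_1,\dots,V_M$ be potentials bounded by $K$ with a common modulus of continuity. Suppose that $R_j=(A+V_j-\lambda)^{-1}$ exists for $\Re\lambda>\omega$ and satisfies there
\[
\|R_j\|\leq K,\qquad\|\one_{(c_{j-1},c_j)}(V-V_j)R_j\|\leq\eps .
\]
Then $\|(A+V-\lambda)^{-1}\|\leq C$ for $\Re\lambda\geq\omega'$ and $|\Im\lambda|\geq\tau_0$. Here $C$ and $\tau_0$ depend only on $A,M,K,\omega,\omega'$ and the modulus of continuity.
\end{Lemma}

\begin{proof}
Write $\lambda=z+\iu\tau$. By complex conjugation it is enough to let $\tau\to+\infty$. All terms $o(1)$ below are uniform in the potentials and in the $c_j$. Put $\varsigma=\tau^{1/k}$.

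\emph{The poles of the symbol.} Let $\eta_i$ be the distinct roots of $\det(\alpha_k(\iu\eta)^k-\iu)$. Choose $\varrho<\frac13\min|\eta_i|$ so that the closed disks of radius $2\varrho$ about the $\eta_i$ are disjoint, and avoid $\R$ if $\eta_i\notin\R$. Let $D_i$ be the disk of radius $\varrho$ about $\eta_i$. We have
\[
\tau^{-1}(a(\varsigma\eta)-\lambda)=\alpha_k(\iu\eta)^k-\iu-z/\tau+O\big(\varsigma^{-1}(1+|\eta|)^{k-1}\big).
\]
So there is a small $t>0$ such that, for large $\tau$ and $|z|\leq t\tau$,
\begin{equation}\label{off}
|(a(\xi)-\lambda)^{-1}|\leq C/\tau,\qquad\xi\in\C\setminus\textstyle\bigcup_i\varsigma D_i .
\end{equation}
For $z=t\tau$ the poles in $\varsigma D_i$, divided by $\varsigma$, converge to $\eta_i(1-\iu t)^{1/k}$. By~\eqref{hy} no pole is real while $z$ runs through $(\omega_0,t\tau]$. For these $z$, the poles in $\varsigma D_i$ therefore lie in the lower half-plane if $\eta_i>0$, and in the upper half-plane if $\eta_i<0$.

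\emph{One-sided resolvents.} Take a smooth $\pi_+\colon\R\to[0,1]$ equal to $0$ on $(-\infty,-\varrho]$ and to $1$ on $[\varrho,\infty)$. Set $\Pi=\pi_+(-\iu\partial_x/\varsigma)$ and
\[
\ell(X)=\sup_{c\in\R}\|\one_{(c,\infty)}X\one_{(-\infty,c)}\|.
\]
Then $\ell$ vanishes on potentials, and $\ell(XY)\leq\ell(X)\|Y\|+\|X\|\ell(Y)$.

Fix a real $z>\omega_0$ and let $R=(A-\lambda)^{-1}$. Its symbol is $\sum h_i$, where $h_i$ is the sum of the principal parts at the poles in $\varsigma D_i$. Cauchy's formula and~\eqref{off} give $h_i(\xi)=O(1/\tau)$ for $|\xi/\varsigma-\eta_i|\geq2\varrho$. So $\Pi R$ has symbol $\sum_{\eta_i>0}h_i+O(1/\tau)$. This sum has no poles in the closed upper half-plane, so its convolution kernel is supported in $(-\infty,0]$. Hence $\ell(\Pi R)=o(1)$.

For Lipschitz $W$ the kernel of $[\Pi,W]$ is bounded by $C\|W'\|_{L^\infty}|\widehat{\pi_+'}(\varsigma(y-x))|$. Thus $\|[\Pi,W]\|\leq C\|W'\|_{L^\infty}/\varsigma$. By mollification, $\Pi$ commutes with $V$ and $V_j$ up to $o(1)$, and hence also with $R_j$. Moreover $(\Pi^2-\Pi)R=o(1)$ by~\eqref{off}. The resolvent identity then gives $(\Pi^2-\Pi)R_j=o(1)$ for bounded $z$ with $\Re z>\omega$.

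For large real $z$ the series $R_j=\sum_lR(-V_jR)^l$ converges uniformly in $\tau$. Since $\Pi R(V_jR)^l=\Pi R(V_j\Pi R)^l+o(1)$, we obtain
\begin{equation}\label{causal}
\ell(\Pi R_j)=o(1).
\end{equation}
The matrix elements of $\one_{(c,\infty)}\Pi R_j\one_{(-\infty,c)}$ between unit vectors are analytic in $\Re z>\omega$ and bounded by $K$. By Vitali's theorem,~\eqref{causal} holds locally uniformly in that half-plane.

\emph{A right inverse.} Fix $z_1>\omega'$ so large that~\eqref{hy} bounds $(A+V-\lambda)^{-1}$ for $\Re\lambda\geq z_1$. Let $z\in[\omega',z_1]$. Define
\[
P_{M+1}=\Pi,\qquad P_j=(V_j-V)R_jP_{j+1},\qquad S_+=\sum_{j=1}^MR_jP_{j+1}.
\]
Then $(A+V-\lambda)S_+=\Pi-P_1$. The commutation relations give $R_jP_{j+1}=\Pi R_jP_{j+1}+o(1)$. Let $e_j=\|\one_{(c_{j-1},\infty)}P_j\|$, so that $e_{M+1}=0$ and $e_1=\|P_1\|$. We split $(c_{j-1},\infty)$ at $c_j$, using the hypothesis on the left part and~\eqref{causal} on the right part. This gives
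\[
e_j\leq C(M,K)(\eps+e_{j+1})+o(1).
\]
So $\|P_1\|\leq\frac14$ for small $\eps$ and large $\tau$.

The mirror argument, with $1-\Pi$ and the indices reversed, yields a bounded $S_-$ such that $\|(A+V-\lambda)S_--(1-\Pi)\|\leq\frac14$. Thus $A+V-\lambda$ has a uniformly bounded right inverse. The set of $z\in[\omega',z_1]$ for which it is invertible is therefore closed. This set is also open and contains $z_1$, so it is the whole interval.
\end{proof}

\begin{Proposition}\label{p:sm}
Let $Z\in\cZ$ and $\sigma(\El(Z))\subset\{\Re\lambda\leq\omega\}$. Then the resolvent of $\El(Z)$ is bounded on $\{\Re\lambda\geq\omega'\}$ for every $\omega'>\omega$.
\end{Proposition}

\begin{proof}
Fix a large real $z_0$ and let $\lambda_0=z_0+\iu\tau$. All bounds below are uniform in $\tau\in\R$.

\emph{Hilbert--Schmidt bounds.} By~\eqref{hy}, the matrix $X=(a(\xi)-\lambda_0)^{-1}$ satisfies $|(1-tX)^{-1}|\leq1+C_0$ for all $t>0$. The matrices of norm one with this scale-invariant property form a compact set without nilpotent elements. Hence $|X|\leq C/\dist(\lambda_0,\sigma(a(\xi)))$, an estimate that goes back to Miller~\cite{Mil}.

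On each half-line $\pm\xi\geq\xi_0$, with $\xi_0$ large, the eigenvalues of $a(\xi)$ are convergent Puiseux series $\nu(\xi)=c_\nu\xi^k(1+o(1))$ with $c_\nu\neq0$. So $\Re(\nu/c_\nu)$ is monotone there, with slope at least $\frac12$ in modulus. It follows that $|X|\leq C\sum_{l=1}^{2m+1}(1+|\xi-\xi_l|)^{-1}$ for suitable $\xi_l=\xi_l(\tau)$. Therefore, for $|\zeta|=1$ and potentials $W\in L^2$,
\begin{equation}\label{hs}
\|(A_\zeta-\lambda_0)^{-1}\|_\HS\leq C,\qquad\|W(A-\lambda_0)^{-1}\|_\HS\leq C\|W\|_{L^2}.
\end{equation}

\emph{The end states.} Let $V_\pm=V_{v_\pm(Z)}$. By~\eqref{end}, $R_\pm=(A+V_\pm-\lambda)^{-1}$ exists for $\Re\lambda>\omega$. Apply Lemma~\ref{l:det} on $\Re z>\omega$ to $\cK(z)=(V_\pm+z_0-z)(A_\zeta-\lambda_0)^{-1}$. By~\eqref{bloch} and~\eqref{hy}, $R_\pm$ is bounded on every smaller half-plane.

\emph{The front.} Fix $\omega<\omega_1<\omega_2<\omega'$. Let $V$ equal $V_\pm$ for $\pm x\geq h$, and be a continuous convex combination of the two in between. For real $z$ and $\lambda=z+\iu\tau$ we have $R_\pm=(A-\lambda_0)^{-1}(1+(z-z_0-V_\pm)R_\pm)$. The last factor is bounded for $z>\omega_1$. So~\eqref{hs} gives $\|\one_{\R_\pm}(V-V_\pm)R_\pm\|\leq C\sqrt h$ there.

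For small $h$, Lemma~\ref{l:hf} with $M=2$ and $c_1=0$ bounds $R_V=(A+V-\lambda)^{-1}$ for $\Re\lambda\geq\omega_2$ and large $|\Im\lambda|$. For large $|\tau|$, consider $\cK(z)=(V_Z-V)R_V(z+\iu\tau)$ on $\{\Re z>\omega_2,\ |\Im z|<1\}$. Since $V_Z-V\in L^2$, this family is locally bounded in Hilbert--Schmidt norm by~\eqref{hs} and the resolvent identity. Also $1+\cK=(\El(Z)-\lambda)R_V$ is invertible. Lemma~\ref{l:det} now bounds the resolvent of $\El(Z)$ for $\omega'\leq\Re\lambda\leq z_0$ and large $|\Im\lambda|$. The rest of the half-plane is covered by~\eqref{hy} and compactness.
\end{proof}

\subsection{Linear and nonlinear stability}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
By exponential stability, or by Proposition~\ref{p:sm}, there are $c,\eta>0$ with $r_Z\geq c$ on $\{\Re\lambda\geq-3\eta\}$ for all $Z\in\cZ$. We claim that $r_u$ is uniformly bounded below on $\mathbb H=\{\Re\lambda\geq-2\eta\}$ for large $n$.

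In case (a) this is~\eqref{est2}, and for $k=1$ it is~\eqref{est1}. In the other cases~\eqref{est1} covers any compact subset of $\mathbb H$. If the semigroup is analytic, then $(A-\lambda)^{-1}\to0$ as $\lambda\to\infty$ in $\mathbb H$, and a Neumann series covers the rest. In case (c) the rest is covered by~\eqref{hy} and Lemma~\ref{l:hf} with $V=V_u$ and $V_j=V_{\tilde Z_j}$. Its hypotheses hold for large $n$ by~\eqref{close}.

Apply the Gearhart--Pr\"uss theorem (A4) to the Hilbert direct sum of the operators $\El(u)+2\eta$ over all these chains. This gives $\|\eu^{t\El(u)}\|\leq C_2\eu^{-2\eta t}$ with a single constant $C_2$. By~\eqref{bloch} and the Hille--Yosida theorem, the same bound holds for $\El_\per(u)$. The remaining argument applies on the line and on circles alike.

Let $\mathcal Q(y)=\Non(u+y,\cdot)-\Non(u,\cdot)-V_uy$, where $y$ is first retracted pointwise onto the ball $|y|\leq\delta_1$. For small $\delta_1$, the Lipschitz constant of $\mathcal Q$ on $L^2$ is at most $\eta/C_2$. Mild solutions of $\partial_ty=\El(u)y+\mathcal Q(y)$ are then global in $L^2$. By Gr\"onwall's lemma any two of them satisfy
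\[
\|y(t)-\tilde y(t)\|\leq C_2\eu^{-\eta t}\|y(0)-\tilde y(0)\|.
\]
For $y_0\in H^k$ we have $h^{-1}(y(h)-y_0)\to\El(u)y_0+\mathcal Q(y_0)$ as $h\downarrow0$. Taking $\tilde y=0$ and $\tilde y=y(\cdot+h)$, and using Duhamel's formula, we obtain
\[
\|y(t)\|+\limsup_{h\downarrow0}h^{-1}\|(\eu^{h\El(u)}-1)y(t)\|\leq C\eu^{-\eta t}\|y_0\|_{H^k}.
\]
By weak compactness, $y(t)$ lies in the domain of $\El(u)$ and $\|\El(u)y(t)\|$ obeys the same bound. So does $\|y(t)\|_{H^k}$, by~\eqref{ell}. For small $\delta$ we get $|y|\leq\delta_1$ for all time, so $u+y$ solves~\eqref{sys}.
\end{proof}

\section{Sharpness and counterexamples}\label{s:sharp}

\begin{Theorem}\label{t:sharp}
Each of the following occurs, for all large $n$, in a real system~\eqref{sys} that has a smooth nonlinearity and satisfies {\rm(H1)}.
\begin{enumerate}
\item $A$ is parabolic with constant coefficients, and the $nT$-periodic extension $u$ of a pulse satisfies $\sup_\lambda|r_u(\lambda)-r_*(\lambda)|\geq cn^{-1/2}$.
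\item For any given $k\geq2$: $A$ has constant coefficients and satisfies {\rm(H3)}, and a periodic $n$-chain of exponentially stable fronts has spectrum at a point with $\Re\lambda\geq1$ and $|\lambda|\leq Cn^{k/(k-1)}$.
\item $A$ has Lipschitz coefficients and satisfies {\rm(H3)}, and two exponentially stable fronts at distance $nT$ form a $2$-front with infinitely many eigenvalues in $\{\Re\lambda\geq1\}$.
\item $A$ has constant coefficients, and the $nT$-periodic extension of a strongly spectrally stable pulse has spectrum with arbitrarily large real part.
\end{enumerate}
\end{Theorem}

Assertion 1 shows that~\eqref{est2} is optimal. In assertion 2 both sides of~\eqref{est1} are of order one. Assertions 3 and 4 show that~\cite[Corollary~6.1]{BdR} and~\cite[Corollary~7.1]{BdR}, respectively, fail without the a-priori bound. The system in assertion 4 is necessarily ill posed, by Theorem~\ref{t:stab}.

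\subsection{A system with explicit chains}

Let $k\geq2$ and $A_0=\pm\partial_x^k+\partial_x$, with the sign chosen so that the symbol $a_0$ has nonpositive real part. The Green's function $\mathcal G$ of $1-A_0$ is real, continuous and exponentially decaying, and $\mathcal G(0)=\frac1{2\pi}\int\Re\frac1{1-a_0}>0$. Choose a narrow smooth bump $b\geq0$ at $0$ with $\int b=1/\mathcal G(0)$, and then a large $T$. With $b_p=b(\cdot-pT)$ we can arrange that $\supp b\subset(-T/2,T/2)$ and
\[
|\mathcal G*b-1|+\sum_{p\neq0}|\mathcal G*b_p|<\tfrac14\quad\text{on }\supp b.
\]
Let $\beta=\sum b_p$. Let $\theta_\pm(q)$ be smooth, equal to $1$ for $|q\mp1|\leq\frac14$ and to $0$ for $|q\mp1|\geq\frac12$. Take an operator $A_1$ of order $k$ as in~\eqref{sys} and constant matrices $\Gamma_0,\Gamma_\pm$. We consider
\begin{align*}
\partial_tq&=A_0q-q+\beta(x)\big(\theta_+(q)-\theta_-(q)\big),\\
\partial_t\psi&=A_1\psi+\Gamma_0\psi+\beta(x)\big(\theta_+(q)\Gamma_++\theta_-(q)\Gamma_-\big)\psi,
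\end{align*}
where $q\in\R$ and $\psi\in\C^l\cong\R^{2l}$.

For $s\in\{-1,0,1\}^\Z$ put $q_s=\sum s_p\,\mathcal G*b_p$. Then $|q_s-s_p|<\frac14$ on $\supp b_p$, so $(q_s,0)$ is a stationary solution. Its complexified linearization is unitarily equivalent to $(A_0-1)\oplus L_s\oplus\overline{L_s}$, where
\[
L_s=A_1+\Gamma_0+\beta_+\Gamma_++\beta_-\Gamma_-,\qquad\beta_\pm=\sum_{s_p=\pm1}b_p .
\]
The block $A_0-1$ is exponentially stable. Sequences with a single step give fronts, and $s=\one_{\{0\}}$ gives a pulse. By uniqueness in Theorem~\ref{t:ex}, concatenating sequences gives the corresponding chain solutions. Below, $E_{ij}$ are the matrix units.

\subsection{Optimality of the rate}

\begin{proof}[Proof of assertion 1]
Take $k=2$, $l=4$ and
\[
A_1=(1+E_{12}+E_{23})\partial_x^2,\quad\Gamma_0=\iu E_{31}+\iu E_{44}-\gamma,\quad\Gamma_+=E_{34},\quad\Gamma_-=0 .
\]
The system is parabolic, so the pulse satisfies (H1) for large $\gamma$. Let $\lambda=-\gamma-\tau^2$ with $\tau\to\infty$ and $n$ fixed. Then $(A_0-1-\lambda)^{-1}\to0$. As $\lambda$ is real, it suffices to consider $L_s$. With respect to $\C^3\oplus\C$,
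\[
(L_s-\lambda)^{-1}=\begin{pmatrix}R_1&-R_1e_3\beta_+R_2\\0&R_2\end{pmatrix}.
\]
Put $z=\tau^2-\xi^2$. The symbol of $R_2$ is $(z+\iu)^{-1}$, and that of $R_1$ is
\[
\begin{pmatrix}z&-\xi^2&0\\0&z&-\xi^2\\\iu&0&z\end{pmatrix}^{-1}=\frac{\xi^4}{z^3+\iu\xi^4}E_{13}+o(1),
\]
uniformly in $\xi\in\R$. Indeed, $\Delta=|z^3+\iu\xi^4|\geq\max(|z|^3,\xi^4)\geq c\tau^4$, and all other cofactors are $O(\Delta^{5/6})$. Thus $\|R_1\|\leq1+o(1)$ and $\|R_2\|=1$. For the single pulse, $\|bR_2\|_\HS^2=C\int(1+z^2)^{-1}\de\xi\to0$. Hence $r_*(\lambda)\to1$.

Now let $s=\one_{n\Z}$, and use mean-square norms over one period. Then $\beta_+$ has norm $\eps=\|b\|_{L^2(\R)}(nT)^{-1/2}$. The Bloch wave $f=\eu^{\iu\tau x}(\iu\eps^{-1}\beta_+e_3,1)$ has squared norm $2$. At $\xi=\tau+\eta$ with $\eta$ fixed, the symbol of $R_1$ tends to $-\iu E_{13}$. By dominated convergence,
\[
(L_s-\lambda)^{-1}f=\eu^{\iu\tau x}\big((1+\eps^{-1})\beta_+e_1,-\iu\big)+o(1).
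\]
The main term has squared norm $(1+\eps)^2+1\geq2(1+\eps)$. By~\eqref{bloch}, $\limsup r_u(\lambda)\leq(1+\eps)^{-1/2}\leq1-cn^{-1/2}$.
\end{proof}

\subsection{Unstable chains of stable fronts}

Here $l=2$, $\Gamma_0=-1$, $\Gamma_-=\gamma E_{12}$ and $\Gamma_+=\gamma E_{21}$. The operator $A_1$ will be scalar, and skew-adjoint for a norm equivalent to that of $L^2$. For each of the steps $-1\to0$, $0\to1$, $1\to0$ and $0\to-1$, one of $\beta_\pm$ vanishes. Then $L_s$ is triangular and $\|\eu^{tL_s}\|\leq C(1+t)\eu^{-t}$. So these four fronts are exponentially stable for every $\gamma$. With $R=(A_1-1-\lambda)^{-1}$, the eigenvalue problem of a chain reads
\begin{equation}\label{evp}
\psi_1=-\gamma R\beta_-\psi_2,\qquad\psi_2=-\gamma R\beta_+\psi_1.
\end{equation}

\begin{proof}[Proof of assertion 2]
Let $A_1=\iu(-\iu\partial_x)^k$, and repeat the four fronts cyclically at distance $nT$. The period is $\Lambda=4nT$, and both $\beta_\pm$ have mean $\bar\beta=(4T)^{-1}\int b$. Choose $\gamma=3/\bar\beta$.

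The fibre $\zeta=\iu$ has the orthonormal basis $f_p=\Lambda^{-1/2}\eu^{\iu\xi_px}$ with $\xi_p=(2\pi p+\pi/2)/\Lambda$. The numbers $|\xi_p|$ are $\pi/\Lambda$-separated, so
\begin{equation}\label{gap}
|\xi_p^k-\xi_\nu^k|\geq\frac\pi\Lambda\max(|\xi_p|,|\xi_\nu|)^{k-1},\qquad p\neq\nu.
\end{equation}
Let $\nu>0$ with $\xi_\nu^{k-1}/n$ large, and let $\lambda=-1+\iu\xi_\nu^k+z$ with $|z-3|\leq1$. On this fibre, $R=-z^{-1}\langle\cdot,f_\nu\rangle f_\nu+O(n\xi_\nu^{1-k})$. Hence
\[
\gamma^2R\beta_-R\beta_+=z^{-2}\langle\cdot,\gamma^2\bar\beta\beta_+f_\nu\rangle f_\nu+O(n\xi_\nu^{1-k}).
\]
Lemma~\ref{l:one} with $z_0=3$ gives a nontrivial solution of~\eqref{evp} as soon as $\xi_\nu^{k-1}\geq Cn$. The corresponding $\lambda$ has $\Re\lambda\geq1$. For the least such $\nu$ we have $|\lambda|\leq Cn^{k/(k-1)}$.
\end{proof}

\begin{proof}[Proof of assertion 3]
Let $k=2$ and $A_1=\iu\rho^2\partial_x^2$, where $\rho$ is $T$-periodic and equals $1+x^2$ on $[-T/2,T/2]$. This operator is skew-adjoint in $L^2(\rho^{-2}\de x)$. Consider the $2$-front with $s_p=-1$ for $p<0$, $s_p=0$ for $0\leq p<n$, and $s_p=1$ for $p\geq n$.

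For $\Re\lambda>-1$ let $f_\pm$ be Floquet solutions of $(A_1-1-\lambda)f=0$ decaying at $\pm\infty$. Put
\[
\mathcal W=f_-f_+'-f_-'f_+,\qquad I_\pm=\int\beta_\pm f_\pm^2\rho^{-2}\,\de x.
\]
The kernel of $R$ is $f_-(\min(x,x'))f_+(\max(x,x'))/(\iu\mathcal W\rho(x')^2)$. Set $\psi_1=-\gamma R\beta_-f_-$ and $\psi_2=-\gamma R\beta_+\psi_1$. As $\supp\beta_-$ lies to the left of $\supp\beta_+$, we find $\psi_2=-\gamma^2I_-I_+\mathcal W^{-2}f_-$ on $\supp\beta_-$. By~\eqref{evp}, $\lambda$ is an eigenvalue if
\begin{equation}\label{cond}
1+\gamma^2I_-I_+/\mathcal W^2=0.
\end{equation}

Substitute $f=\sqrt\rho\,\varphi(y)$ with $y=\int_{-T/2}^x\rho^{-1}$. Since $\frac12\rho\rho''-\frac14\rho'^2=1$ between the corners of $\rho$, we obtain the Kronig--Penney problem
\[
\ddot\varphi+\kappa^2\varphi=0\ \text{ off }\ell\Z,\qquad\dot\varphi(y+)-\dot\varphi(y-)=T\varphi(y)\ \text{ on }\ell\Z .
\]
Here $\ell=2\arctan(T/2)$ and $\kappa^2=1+\iu(1+\lambda)$. Put $g=T/\ell$, $\kappa_\nu=2\pi\nu/\ell$ and $h=\ell/(2\kappa_\nu)$. Write $\kappa^2=\kappa_\nu^2+g+w$, so that $\Re\lambda=\Im w-1$. We let $\nu\to\infty$ with $n$ fixed. All expansions are locally uniform in $\Im w>0$.

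The transfer matrix for $(\varphi,\dot\varphi/\kappa)$ from $0+$ to $\ell+$ is
\[
\begin{pmatrix}1&0\\T/\kappa&1\end{pmatrix}\begin{pmatrix}\cos\kappa\ell&\sin\kappa\ell\\-\sin\kappa\ell&\cos\kappa\ell\end{pmatrix}=1+h\begin{pmatrix}0&g+w\\g-w&0\end{pmatrix}+O(h^2).
\]
Let $\omega=\sqrt{g^2-w^2}$ with $\Re\omega>0$. The solutions $f_\pm$ have multipliers $1\mp h\omega+O(h^2)$. We normalize them analytically in $w$, with initial vectors $(g+w,\mp\omega)+O(h)$. Then
\[
\mathcal W=-2\kappa_\nu(g+w)\omega\,(1+o(1)).
\]
We have $f_\pm^2\rho^{-2}\de x=\varphi_\pm^2\de y$. Let $b_*=\int b\rho^{-1}\de x$. By the Riemann--Lebesgue lemma,
\[
\int bf_\pm^2\rho^{-2}\de x\to\tfrac12b_*\big((g+w)^2+\omega^2\big)=b_*g(g+w).
\]
Summing the geometric series over the bumps gives $I_\pm=b_*g(g+w)(2h\omega)^{-1}(1+o(1))$. So the left-hand side of~\eqref{cond} converges to
\[
1+\frac{c_\gamma^2}{(g^2-w^2)^2},\qquad c_\gamma=\frac{\gamma b_*g}{2\ell}.
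\]
This function vanishes at $w_0=\sqrt{g^2+\iu c_\gamma}$. Fix $\gamma$, independently of $n$, so large that $\Im w_0\geq3$. By Hurwitz's theorem,~\eqref{cond} has a root with $|w-w_0|\leq1$ for every large $\nu$. The corresponding eigenvalues satisfy $\Re\lambda\geq1$ and $\Im\lambda\to-\infty$.
\end{proof}

\subsection{An unstable periodic extension of a spectrally stable pulse}

\begin{proof}[Proof of assertion 4]
Take $k=l=2$, $A_1=\iu\partial_x^2+E_{12}\partial_x$, $\Gamma_0=-1$, $\Gamma_+=\gamma E_{21}$ and $\Gamma_-=0$. For $\Re\lambda>-1$ let $R=(\iu\partial_x^2-1-\lambda)^{-1}$. Eliminating $\psi_2$ shows that $L_s-\lambda$ is invertible exactly when $1-\gamma\partial_xR^2\beta_+$ is. The same holds in each Bloch fibre.

The convolution kernel of $\partial_xR^2$ is $x\eu^{-\kappa|x|}/(4\kappa)$, where $\kappa^2=-\iu(1+\lambda)$ and $\Re\kappa>0$. So $\one_{\supp b}\,\partial_xR^2b$ is uniformly bounded for $\Re\lambda\geq-\frac12$. For small $\gamma>0$ the pulse has no spectrum in that half-plane.

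Now let $s=\one_{n\Z}$ and $\Lambda=nT$, with $n$ fixed. We use the basis $f_p$ of the fibre $\zeta=\iu$ and put $\lambda=-1-\iu\xi_\nu^2+\xi_\nu^{1/2}z$. By~\eqref{gap},
\[
\gamma\partial_xR^2\beta_+=\iu\gamma z^{-2}\langle\cdot,\beta_+f_\nu\rangle f_\nu+O(1/\xi_\nu)\qquad(\nu\to\infty),
\]
locally uniformly in $\Re z>0$. Apply Lemma~\ref{l:one} with $z_0=\eu^{\iu\pi/4}(\gamma\Lambda^{-1}\int b)^{1/2}$ and $\varrho=\frac12\Re z_0$. For all large $\nu$ it gives spectrum with $\Re\lambda\geq-1+\varrho\,\xi_\nu^{1/2}$.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

We use the following classical theorems.
\begin{itemize}
\item[(A1)] \emph{Spijker's lemma}~\cite{Spi}. If $f$ is a quotient of polynomials of degree at most $D$ without poles on the unit circle, then $\int_0^{2\pi}|f'(\eu^{\iu\theta})|\,\de\theta\leq2\pi D\max_{|\zeta|=1}|f(\zeta)|$.
\item[(A2)] \emph{Hilbert's inequality}~\cite{MV}. If the real numbers $p_j$ satisfy $|p_i-p_j|\geq n$ for $i\neq j$, then the matrix with entries $(p_i-p_j)^{-1}$ and zero diagonal has norm at most $\pi/n$ on $\ell^2$.
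\item[(A3)] \emph{Carleman's inequalities}~\cite[\S XI.6]{DS}. For a Hilbert--Schmidt operator $\cK$ with eigenvalues $\kappa_i$, let $\det_2(1+\cK)=\prod(1+\kappa_i)\eu^{-\kappa_i}$. This depends analytically on $\cK$, has modulus at most $\exp(\frac12\|\cK\|_\HS^2)$, and is nonzero exactly when $1+\cK$ is invertible. In that case $|\det_2(1+\cK)|\,\|(1+\cK)^{-1}\|\leq\exp(\frac12+\frac12\|\cK\|_\HS^2)$.
\item[(A4)] \emph{Gearhart--Pr\"uss theorem}~\cite[Theorem~V.1.11]{EN}. A $C_0$-semigroup on a Hilbert space decays exponentially if and only if the resolvent of its generator exists and is bounded on $\{\Re\lambda>0\}$.
\end{itemize}

\begin{Lemma}\label{l:det}
Let $\Omega\subset\C$ be open and connected, and let $z_0\in\Omega$. Consider a family of analytic maps $\cK$ from $\Omega$ to the Hilbert--Schmidt operators, locally uniformly bounded in $\|\cdot\|_\HS$. Suppose that $1+\cK(z)$ is always invertible and that $\|\cK(z_0)\|\leq\frac12$. Then $(1+\cK(z))^{-1}$ is locally bounded, uniformly over the family.
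\end{Lemma}

\begin{proof}
By (A3), the functions $\det_2(1+\cK(z))$ form a normal family without zeros. Their moduli at $z_0$ are at least $\exp(-\|\cK(z_0)\|_\HS^2)$, because $|\log(1+\kappa)-\kappa|\leq|\kappa|^2$ for $|\kappa|\leq\frac12$. By Hurwitz's theorem no limit function has a zero. So the family is locally uniformly bounded away from zero, and (A3) gives the claim.
\end{proof}

\begin{Lemma}\label{l:one}
Let $0<\varrho<|z_0|$ and $K>0$. There is $\eps>0$ with the following property. Suppose that $\|e\|=1$, $\|f\|\leq K$ and $\langle e,f\rangle=z_0^2$, and that $\cE$ is analytic with $\|\cE(z)\|\leq\eps$ on $|z-z_0|\leq\varrho$. Then $z^{-2}\langle\cdot,f\rangle e+\cE(z)$ has the eigenvalue $1$ for some $z$ in this disk.
\end{Lemma}

\begin{proof}
By Rouch\'e's theorem, the equation $z^2=\langle(1-\cE(z))^{-1}e,f\rangle$ has a solution in the disk. An eigenvector is $(1-\cE(z))^{-1}e$.
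\end{proof}

\end{document}
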